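\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{applemma}[subsection]{Lemma}
\newtheorem{appprop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\ARC}{\mathcal{ARC}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Mbar}{\overline M}
\newcommand{\HBM}{H^{\mathrm{BM}}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
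\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}

\title{The Homology of Arc Operads in Low Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spaces $Arc_g^s(n)$ of the arc operad of Kaufmann, Livernet and Penner are shown to have no reduced rational homology below degree $2g+s-1+\max\{0,\lceil (n-g-s)/3\rceil\}$. For $n\ge g+9$ this bound is exact in two residue classes of $n$ modulo three, and is within one in the third. For the planar operad the first non-zero group lies in degree $\lfloor n/3\rfloor$ for every $n\ge10$. The kernel of the map from the Batalin--Vilkovisky operad to the homology of the planar operad is determined over the integers. The direct limit over genus and punctures is shown to be weakly contractible.
\end{abstract}

\section*{Introduction}

Operads of surfaces are a basic source of algebraic structure in field theory, and the structure depends on how far the surfaces may degenerate. Smooth framed spheres govern Batalin--Vilkovisky (BV) algebras \cite{Ge1}, while stable rational curves govern hypercommutative algebras \cite{Ge2}.

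Kaufmann, Livernet and Penner \cite{KLP} introduced a third choice. Take a surface of genus $g$ with $s$ labelled punctures and $n+1$ boundary components. Their space $Arc_g^s(n)$ consists of the projectively weighted families of disjoint arcs which meet every boundary component, modulo the pure mapping class group. Gluing makes the spaces $\ARC_{cp}(n)=Arc_0^0(n)$ into an operad, and likewise the direct limits $\ARC(n)$ as $g,s\to\infty$. Their main algebraic theorem says that algebras over the two homology operads, called Arc$_{cp}$ algebras and Arc algebras, are BV algebras. They left open the calculation of the homology, and with it the question of how much of the BV operad survives there.

We determine the BV part completely, and we locate the degree in which the rest of the homology begins. Put
\[
\nu=2g+s-1+\max\Bigl\{0,\Bigl\lceil\frac{n-g-s}{3}\Bigr\rceil\Bigr\}.
\]
\begin{enumerate}
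\item The reduced rational homology of $Arc_g^s(n)$ vanishes below degree $\nu$. In genus zero the space is $(\nu-1)$-connected (Theorem \ref{vanishing}).
\item Let $n\ge g+9$. Then $H_\nu(Arc_g^s(n);\Q)\ne0$, except possibly when $n-g-s$ is a non-negative multiple of three, in which case $H_{\nu+1}\ne0$. For $\ARC_{cp}(n)$ we settle this case too: for all $n\ge10$ the first non-zero reduced rational group is in degree $\lfloor n/3\rfloor$ (Theorems \ref{nonvanishing} and \ref{exact}).
\item The kernel of $BV\to H_*(\ARC_{cp};\Z)$ is the ideal generated by $a\,\Delta(bc)$. The image is $\Z\oplus\Z/3$ in arity four and $\Z$ in all higher arities (Theorem \ref{BV}).
\item The limit $\ARC(n)$ is weakly contractible, so Arc algebras are exactly graded commutative algebras (Theorem \ref{limit}).
\end{enumerate}
By (3), the operator $\Delta$ vanishes in every Arc$_{cp}$ algebra with a unit. Hence the action of cacti in string topology \cite{CS} does not in general extend to the arc operad, contrary to the expectation in \cite[Section 4]{KLP}.

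The closest earlier results known to us are the following. Penner \cite{Pe} classified the arc complexes which are spheres, and so disproved the conjecture on which the calculation proposed in \cite{KLP} was to rest. Kaufmann \cite{Ka} obtained an $E_\infty$ operad by stabilizing a suboperad in which all arcs run to the output. Boes and Egas Santander \cite{BE} proved that certain spaces of Sullivan diagrams become highly connected as the number of inputs grows. The relation in (3) resembles Drummond-Cole's theorem \cite{DC} that trivializing the circle in framed little discs yields stable rational curves. Here the circle is killed only between two operations which are not unary.

The proof of (1) compares $Arc_g^s(n)$ with a contractible space of metric graphs. The difference is filtered by the number of components of a stable curve which carry a class of positive weight, in the spirit of the graph complexes of \cite{GK,CGP,PW}. Each such component forces an estimate on everything attached to it. We express these estimates through modules over the category of surjections, which Tosteson \cite{To} has used to study the homology of $\Mbar_{g,n}$.

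We do not compute the whole homology. For $(g,s)\ne(0,0)$ the gap of one degree in (2) remains. We also leave open sharpness for $n\le g$, torsion in degree $\nu$ for $\ARC_{cp}(n)$ when $3\mid n$, and the integral form of (1) in positive genus.

Section 1 sets up a chain model for the arc spaces. Section 2 contains the local and combinatorial estimates, and Section 3 assembles them into the vanishing theorem. Section 4 treats sharpness, and Section 5 the algebras over the two operads. The Appendix proves a statement in commutative algebra which is needed in Section 4.

\section{A chain model for the arc spaces}

We first recall how arc families are described by stable curves, and then turn this description into a graph complex.

Throughout, $r=n+1$ and $2g-2+r+s>0$. The only non-empty space which this excludes is $\ARC_{cp}(1)=S^1$. Unless stated otherwise, coefficients lie in a field $\kk$, which has characteristic zero if $g>0$. Graphs of genus zero have no automorphisms, and this is why any field is allowed there. A complex \emph{starts in degree} $d$ if it has no homology below the real number $d$.

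\subsection{Arc families and stable curves}

\begin{definition}
A \emph{type} $v=(h,A,H)$ consists of a genus and two finite sets. Let $Y_v$ be the coarse moduli space of stable curves of genus $h$ marked by $A\sqcup H$, with a real tangent direction at each point of $A$. It is compact and connected, or empty if the type is unstable. Let $Y_v^\circ$ be the locus of smooth curves. The points of $A$ are the \emph{boundary points}. For the type with genus $g$, $r$ boundary points and $s$ further points, called punctures, we write $Y$.

A component of a curve in $Y$ is \emph{visible} if it carries a boundary point. A \emph{ghost} is one of the following: a connected component of the union of the invisible components, a node with two visible branches, or a puncture on a visible component. Each ghost has an arithmetic genus, a set of punctures, and a set of \emph{branch points} on the normalized visible part. Let $X$ be the quotient of $Y$ which remembers the normalized visible part, with its directions and branch points, and only these discrete data about the ghosts.
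\end{definition}

\begin{theorem}[Kontsevich \cite{Ko}, Looijenga \cite{Lo}]\label{KL}
The space $Arc_g^s(n)$ is homeomorphic to the product of $X$ with an open simplex, which records the total weights at the boundary components. Families whose complementary regions are polygons or once-punctured polygons correspond to smooth curves. Twisting a family at a boundary component rotates the corresponding direction.
\end{theorem}

The cited papers use the ribbon graph dual to an arc family; see also \cite{Mo}. The window of \cite{KLP} adds a base point on each boundary polygon of this graph. Vertical trajectories of the Strebel differential identify that polygon with the circle of directions \cite{Ko,Zv}.

The space $X$ is stratified by \emph{shapes}, that is, by the decorated bipartite graphs $G$ of visible components and ghosts. The stratum of $G$ is $(\prod_vY_v^\circ)/\Aut G$, where $v$ runs over the visible components, each marked by its boundary points and branch points.

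\begin{lemma}\label{pi1}
The group $\pi_1(X)$ is abelian.
\end{lemma}

\begin{proof}
The orbifold $\Mbar_{g,r+s}$ is simply connected, because Dehn twists generate the pure mapping class group. So $\pi_1(Y)$ is a quotient of the fundamental group of the torus of directions. The map $Y\to X$ is a closed surjection with connected fibres. Thus connected covers of $X$ pull back to connected covers of $Y$, and $\pi_1(Y)\to\pi_1(X)$ is onto.
\end{proof}

\subsection{Soft and hard edges}

The following is a chain version of the Boardman--Vogt construction \cite{BV}.

\begin{definition}
Let $W$ be spanned by the stable graphs of the type of $Y$, with a normalized singular chain of $Y_u$ at each vertex $u$, modulo isomorphism. Each edge is either \emph{soft}, of degree one, or \emph{hard}, of degree zero. The differential is the boundary of the chains plus, for each soft edge, the difference between contracting it and making it hard. Contraction glues chains by the shuffle product.

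A \emph{cluster} is a connected component of the graph with its hard edges cut. Clusters of type $v$, with the hardening terms omitted from the differential, form a complex $B_v$. This is the Mayer--Vietoris complex of the normal crossings boundary of $Y_v$, so that
\begin{equation}\label{BM}
H_*(B_v)=\HBM_*(Y_v^\circ),
\end{equation}
the Borel--Moore homology; compare \cite{GK}.

Replacing each $Y_u$ by a point gives quotients $W^0$ and $B_v^0$. The augmentation $\epsilon\colon W\to W^0\to\kk$ sends graphs without soft edges to $1$. It is a chain map, and is multiplicative under gluing along hard edges.

A cluster is visible if it contains a boundary point. Let $K$ be the quotient of $W$ obtained by applying $\epsilon$ to each maximal connected union of invisible clusters. Define $K^0$ from $W^0$ in the same way. Thus
\[
K=\bigoplus_G\Bigl(\bigotimes_vB_v\Bigr)_{\Aut G},\qquad
K^0=\bigoplus_G\Bigl(\bigotimes_vB_v^0\Bigr)_{\Aut G}.
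\]
For a type without boundary points we put $K^0=\kk$.
\end{definition}

\begin{lemma}\label{model}
The complex $K$ computes $H_*(X)$, and its subquotients compute the Borel--Moore homology of the locally closed unions of strata. The map $\epsilon\colon K^0\to\kk$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Map $W$ to the chains of $X$ by killing graphs with a soft edge and gluing along hard edges. For normalized chains, the projection of a shuffle product $a\times b$ to the second factor is $\epsilon(a)b$. So this map factors through $K$. Filter both sides by closed unions of strata. On each graded piece the map is a quasi-isomorphism by \eqref{BM}.

The complex $W^0$ is the cellular complex of the space of metric stable graphs with edge lengths at most one. This space is a cone, so $W^0\to\kk$ is a quasi-isomorphism for every stable type. After filtering by shapes, $W^0\to K^0$ becomes a tensor product of identities and such augmentations. It is therefore a quasi-isomorphism too.
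\end{proof}

\begin{definition}
Let $P_v=\ker(B_v\to B_v^0)$. Let $F^e\subset K$ be spanned by the tensors with at least $e$ factors in the complexes $P_v$.
\end{definition}

Hardening an edge commutes with the maps $B\to B^0$, so each $F^e$ is a subcomplex. Since $K/F^1=K^0$, we have
\begin{equation}\label{reduced}
\widetilde H_*(X)=H_*(F^1).
\end{equation}

\section{Collisions of branch points}

In $F^e/F^{e+1}$ there are $e$ distinguished components. The rest of the curve is attached to them at branch points, which can collide. This section estimates the components and the attached parts separately.

\subsection{Modules over surjections}

A \emph{module} will mean a covariant functor $\M$ to finite-dimensional vector spaces, defined on finite sets coloured by $\{1,\dots,e\}$ and colour-preserving surjections, and vanishing on large sets. We require each $\M(H)$ to be projective over $\kk[\Aut H]$. This is automatic in characteristic zero, and the actions which occur in genus zero are free. Let $\cR_H$ be the module represented by $H$.

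Fix $h$ and $A\ne\emptyset$, and let $E(H)$ be $B_v$, $B_v^0$ or $P_v$ for $v=(h,A,H)$. For $J\subset H$ with $|J|\ge2$ there is a \emph{collision} $\partial_J\colon E(H)\to E(H/J)$. It is the term in the differential of $K$ which cuts off an invisible rational vertex with legs $J$. We call such a system of complexes and collisions a \emph{family}. For families $E_1,\dots,E_e$ put
\[
Z(\M;E_1,\dots,E_e)=\bigoplus_{[H]}\M(H)\otimes_{\Aut H}\bigl(E_1(H_1)\otimes\dots\otimes E_e(H_e)\bigr),
\]
where $H_j$ is the part of $H$ of colour $j$. The differential is the internal one plus the collisions, each accompanied by the map $\M(H)\to\M(H/J)$. This functor is exact in $\M$ and extends to complexes of modules.

For one colour, write $E\an m=Z(\cR_{[m]};E)$. It is the sum, over the partitions of $[m]$, of $E$ evaluated on the set of blocks. In general $Z(\cR_H;E_1,\dots,E_e)=\bigotimes_jE_j\an{|H_j|}$.

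We need one more family, that of rooted trees. Put $L(H)=B^0_{(0,\{*\},H)}[1]$ for $|H|\ge2$, where $[1]$ raises degrees by one. Put $L(H)=\kk$ for $|H|=1$ and $L(\emptyset)=0$, and let the total collision $\partial_H$ be $\epsilon$. For $m\ge2$ the complex $L\an m$ is the cone of an augmentation $K^0\to\kk$. So $L\an m$ is acyclic for $m\ne1$.

\begin{definition}
A bounded complex of modules has \emph{depth} $\ge\mu$ if it has a projective resolution whose term in degree $j$ is a sum of summands of modules $\cR_H$ with $|H|+j\ge\mu$.
\end{definition}

For a coloured set $H$, form $Z_H(\M)$ like $Z$, using one copy of $L$ for each element of $H$. The points of that copy inherit the colour of the element. Also put $\M^+(H)=\bigoplus_{x\in H}\M(H\setminus x)$, where a surjection which identifies $x$ with another point acts by zero.

\begin{lemma}\label{depth}\leavevmode
\begin{enumerate}
\item Suppose that $\M$ has depth $\ge\mu$ and that $E_j\an m$ starts in degree $m+d_j$ for all $m$. Then $Z(\M;E_1,\dots,E_e)$ starts in degree $\mu+\sum d_j$.
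\item $\M$ has depth $\ge\mu$ if and only if each $Z_H(\M)$ starts in degree $\mu-|H|$. In particular, this condition is closed under extensions.
\item If $\M$ has depth $\ge\mu$, then $\M^+$ has depth $\ge\mu+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), insert the resolution. This also gives one direction of (2).

For the other, $Z_H(\cR_{H'})$ is acyclic unless $H'\cong H$, and then its homology is $\kk[\Aut H]$ in degree zero. So $Z_H$ extracts from a minimal resolution the complex of generators at $H$. By Nakayama's lemma, this complex has homology in the lowest degree in which it is non-zero.

For (3) it suffices to treat $\cR_H$. The module $\cR_H^+$ is a sum over the possible colours of $x$. Each summand is the quotient of $\cR_{H\sqcup x}$ by the submodules on which $x$ is identified with a given point of its colour. Inclusion--exclusion resolves it by the modules $\cR_{(H\sqcup x)/(J\sqcup x)}$ in degree $|J|$, and these sets have $|H|+1-|J|$ elements.
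\end{proof}

\subsection{The contribution of one component}

Fix $(h,A)$, and put $a=|A|$ and $d=2h+a-2$. When $h=0$, let $P^w(H)$ be the homology group of $P(H)$ in degree $a+|H|-3+w$. Collisions of two points make $P^w$ a family, which we call \emph{row} $w$.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item $P\an m$ starts in degree $m+d$.
\item $B^0\an m$ starts in degree $m+d$ if $h>0$, and in degree $m+d-1$ if $h=0$ and $a\ge2$.
\item If $h=0$, then $P^w=0$ for $w\le0$, and $P^w\an m$ has homology only in degree $m+d+w-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{model}, $B\an m$ computes the Borel--Moore homology of the space of smooth curves of genus $h$ with directions at $A$ and with $m$ punctures which may coincide.

Let $h>0$. The orbifold $M_{h,a}$ has real dimension $6h-6+2a$ and virtual cohomological dimension $4h-4+a$ \cite{Ha}. So its Borel--Moore homology with any rational local coefficients starts in degree $d$. Each puncture moves on an open surface and adds at least one. Hence $B\an m$ starts in degree $m+d$.

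It remains to see that $B\an m\to B^0\an m$ is onto in homology. Replace coincident punctures by rational tails. This gives the complement $O$ of a normal crossings divisor in $\Mbar_{h,a+m}$. As in Lemma \ref{model}, $B^0\an m$ is quasi-isomorphic to the quotient of $W^0$ belonging to $O$. That quotient computes the shifted reduced homology of the dual complex of the divisor, which is dual to the weight zero subspace of $H_c^*(O)$ \cite{De,CGP}. Chern classes have weight two. So, by the Gysin sequences, this subspace injects into the compactly supported cohomology of the torus bundle over $O$. The dual surjection factors through $H_*(B\an m)$.

Let $h=0$ and $N=a+|H|$. Then $Y_v^\circ=M_{0,N}\times(S^1)^a$, and $M_{0,N}$ is the complement of a hyperplane arrangement in $\C^{N-3}$. The Borel--Moore homology of $Y_v^\circ$ starts in degree $N-3$. Iterated residues identify the group in this degree with the whole homology of the tree complex $B_v^0$; see \cite{Ge2,OT}. Thus $P^w=0$ for $w\le0$, and $P^w(H)=\HBM_{N-3+w}(Y_v^\circ)$ for $w\ge1$. Collisions act by residues.

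For $a\ge2$, the complex $P^w\an m$ is the residue complex of the strata cut out by the hyperplanes on which two punctures coincide. Adding these hyperplanes one at a time, the deletion--restriction sequence \cite{OT} shows that it has homology only at the term where all punctures are distinct. This term has degree $m+d+w-1$. The same argument for $w=0$ proves (2).

For $a=1$ we have $P^w(H)=H^{|H|-1-w}(\Conf_H(\C))$. The argument now applies to the braid arrangement, since the missing term with one block would lie in row zero. This proves (3). Filtering $P\an m$ by the number of blocks gives (1).
\end{proof}

\subsection{The modules of regions}

\begin{definition}
A basis element of $\G_{p,q,s}(H)$ is a partition of the coloured set $H$ into \emph{regions}, together with a genus $\gamma\ge0$ for each region and a distribution of $q$ boundary labels and $s$ punctures among the regions. Write $k$ for the number of points of a region. We require the following.
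\begin{enumerate}
\item The sum of $\gamma+k-1$ over all regions is $p$.
\item A region with $\gamma=0$, $k=1$ and no puncture has at least two boundary labels.
\item The bipartite graph with edge set $H$, joining regions to the $e$ colours, is connected.
\end{enumerate}
Think of each region as a surface with $k$ holes. A surjection acts by attaching a sphere along each of its fibres.
\end{definition}

If the colours are also viewed as spheres, the whole surface has genus $p-e+1$. In positive characteristic we only use the case $p=e-1$.

\begin{proposition}\label{genus}
The module $\G_{p,0,s}$ has depth $\ge2p+s$.
\end{proposition}

\begin{proof}
We use induction on $p$, for all $e$ at once, and apply Lemma \ref{depth}(2). In $Z_H(\G_{p,0,s})$, collapse each tree to its root. This gives a basis element of $\G_{p,0,s}(H)$ which the differential preserves. The corresponding summand is a tensor product over the regions of that element. A region with genus $\gamma$, $k$ points and $t$ punctures contributes
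\[
Z_0=Z(\G_{\gamma+k-1,0,t};L,\dots,L),
\]
with $k$ colours. It suffices to show that $Z_0$ starts in degree $2\gamma+k+t-2$. We may assume that this number is positive.

Consider genus $\gamma$ with $k+t$ marked points. For $I\subset[k]$, let $K_I^0$ be the complex $K^0$ in which the points of $I$ are boundary points and all others are punctures. The quotient maps $K_I^0\to K_{I\setminus i}^0$ form a cube of quasi-isomorphisms. So the total complex $\Theta=\bigoplus_IK_I^0[|I|]$ is acyclic.

Filter $\Theta$ by the sum of $h_v+a_v-1$ over the visible vertices. Apart from the internal differentials, this sum is preserved only by collisions and by the cube maps which turn a rational vertex with one boundary point into a ghost. Regard each point of $[k]\setminus I$ as a trivial tree in $L$. Then the subcomplex on which the sum is zero is $Z_0$.

The other graded pieces are sums of complexes $Z(\G_{p',0,t};E_1,\dots,E_f)$. Here $E_j$ is $L$ if $(h_j,a_j)=(0,1)$, and is $B^0[a_j]$ for the pair $(h_j,A_j)$ otherwise. Moreover
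\[
\textstyle\sum a_j=k,\qquad p'=\gamma-\sum h_j+f-1<\gamma+k-1\le p.
\]
Let $f_+$ be the number of positive $h_j$. By induction and Lemmas \ref{depth}(1) and \ref{local}(2), such a piece starts in degree
\[
\textstyle 2p'+t+\sum(2h_j+2a_j-3)+f_+=2\gamma+2k+t-2-f+f_+.
\]
Either $f<k$ or $f_+>0$, so this is at least $2\gamma+k+t-1$. Since $\Theta$ is acyclic, $Z_0$ starts in degree $2\gamma+k+t-2$.
\end{proof}

To bring in the boundary labels we use the Hodge filtration on a derived de Rham complex \cite{Il}.

\begin{proposition}\label{regions}
The module $\G_{p,q,s}$ has depth $\ge\max\{2p+s,\ (q+5p+2s)/3\}$.
\end{proposition}

\begin{proof}
Treat the boundary labels as punctures, and call a label \emph{lonely} if it is alone in a region with $\gamma=0$ and $k=1$. Then $\G_{p,q,s}\subset\G_{p,0,s+q}$ is spanned by the elements without lonely labels. Inclusion--exclusion gives a right resolution of it. The term for a set $J$ of lonely labels lies in degree $-|J|$, and is obtained from $\G_{p,0,s+q-|J|}$ by applying $(\ )^+$ a total of $|J|$ times. By Proposition \ref{genus} and Lemma \ref{depth}(3), this shifted term has depth $\ge2p+s+q-|J|\ge2p+s$. This is the first bound.

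For the second, consider systems $D$ of chain complexes $D(J)$, for $J\subset[q]$, with $D(\emptyset)=\kk$ and with commutative, associative, unital products for disjoint subsets. Let $\G[D]$ be obtained by decorating each region, with label set $J$, by an element of $D(J)$. This construction preserves quasi-isomorphisms. We have $\G=\G[S]$, where $S$ is the free such algebra on one generator $v_i$ for each label.

Let $C$ be the minimal free model of $S/(v_iv_j)$. By the Koszul duality of commutative and Lie algebras, its generators on $a$ labels have degree $a-1$. Let $D$ be the de Rham algebra of $C$ over $S$. For each generator $x$ on $a\ge2$ labels it has a further generator $x'$ of degree $a-2$, which we call a \emph{leaf}. Its differential is the one induced from $C$ plus $x\mapsto x'$. By the Poincar\'e lemma, $S\to D$ is a quasi-isomorphism.

Filter $\G[D]$ by the number of leaves, and then by the number of labels in the leaves. On the graded pieces the leaves are inert and behave as punctures. So a piece with $\ell$ leaves of total degree $\delta$ is
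\[
\G_{p,q',s+\ell}[C]\ \text{ shifted by }\delta,\qquad q=q'+2\ell+\delta.
\]
It has depth $\ge2p+s+\ell+\delta$. To see this, filter away the differential of $C$, treat its generators other than the $v_i$ as further punctures, and apply the first bound.

On the other hand, $C(J)$ is acyclic for $|J|\ge2$. So the piece is acyclic unless the $q'$ labels can lie in distinct regions. Each of these regions must have $\gamma+k-1>0$, or contain a puncture or a leaf. Hence $q'\le p+s+\ell$, so $q\le p+s+3\ell+\delta$. It follows that $3(2p+s+\ell+\delta)\ge q+5p+2s$.
\end{proof}

\section{The vanishing range}

We now combine the estimates. We also give a cruder bound which holds over the integers in every genus.

\subsection{The main estimate}

\begin{proposition}\label{estimate}
For $e\ge1$, the complex $F^e$ starts in degree
\[
\max\Bigl\{2g+s-2+e,\ \frac{n+5g+2s-4+e}{3}\Bigr\}.
\]
\end{proposition}

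\begin{proof}
It suffices to treat $F^e/F^{e+1}$. Its generators have $e$ \emph{marked} visible vertices labelled by $P$, and the other visible vertices are labelled by $B^0$. Let the marked vertices have genera $h_j$ and boundary sets $A_j$ of sizes $a_j$. Filter by $\sum(h_j+a_j)$. Hardening an edge in a marked vertex lowers this sum unless it is a collision.

Removing the marked vertices leaves a collection of regions. The possible contents of a region form a complex $K^0$, in which its branch points on the marked vertices count as punctures. Stability excludes exactly the regions forbidden in the definition of $\G$.

Apply $\epsilon$ to each region. This commutes with collisions. It is a quasi-isomorphism by Lemma \ref{model}, as one sees on filtering by the number of branch points of the marked vertices. So the graded piece for the given $(h_j,A_j)$ is quasi-isomorphic to
\begin{equation}\label{piece}
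\textstyle Z(\G_{p,q,s};P_1,\dots,P_e),\qquad p=g-\sum h_j+e-1,\quad q=r-\sum a_j.
\end{equation}
By Lemmas \ref{depth}(1) and \ref{local}(1) and Proposition \ref{regions}, it starts in each of the two degrees
\begin{align*}
2p+s+\textstyle\sum(2h_j+a_j-2)&=2g+s-2+\textstyle\sum a_j,\\
\tfrac13(q+5p+2s)+\textstyle\sum(2h_j+a_j-2)&=\tfrac13\bigl(n+5g+2s-4+\textstyle\sum(h_j+2a_j-1)\bigr).
\end{align*}
Both sums on the right are at least $e$.
\end{proof}

Take $e=1$ and use \eqref{reduced}. In genus zero the conclusion holds over every field, and hence over $\Z$. With Lemma \ref{pi1} and the Hurewicz theorem, this proves:

\begin{theorem}\label{vanishing}
We have $\widetilde H_i(Arc_g^s(n);\Q)=0$ for
\[
i<\nu=2g+s-1+\max\{0,\lceil(n-g-s)/3\rceil\}.
\]
If $g=0$, then $Arc_0^s(n)$ is $(\nu-1)$-connected.
\end{theorem}

\begin{remark}
The torus of directions acts on $X$ with finite stabilizers. For $s=0$ the quotient is Kontsevich's compactification of $M_{g,r}$. So the rational cohomology of that compactification is $\Q[\psi_1,\dots,\psi_r]$ in degrees below $\nu$.
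\end{remark}

\subsection{Many punctures}

\begin{proposition}\label{punctures}
For $n\ge1$ and every $g$, the space $Arc_g^s(n)$ is $(s-n-2)$-connected.
\end{proposition}

\begin{proof}
We use integer coefficients. In each shape, forget the punctures and the ghosts which only serve to carry punctures, but do not stabilize. The strata with the same result form one piece of a filtration of $X$ by closed sets. Each piece fibres over a space of unpunctured curves.

To describe a fibre, let $C$ be the visible part, with the boundary points removed and the branch points of each ghost identified. Let $J$ be the set of its rational components with one boundary point and one branch point. Let $U\subset C^s$ be the open set on which each component in $J$ receives a puncture away from its branch point. The fibre is the quotient of $U$ by the free action of a group of dilations $\mathbb R_{>0}^j$, with $j\le r$.

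For $I\subset J$, let $C_I$ be $C$ with the components in $I$ shrunk to their branch points. The complement of $U$ is a union of closed sets whose intersections are the $C_I^s$. Unless $C_I$ is a point, it is connected and non-compact, and then $\HBM_*(C_I^s)$ starts in degree $s$. By Mayer--Vietoris, these terms contribute to $H_*(X)$ only in degrees $\ge s-r$.

The space $C_I$ is a point only when $I=J$ has $r$ elements. This happens for one piece, whose base is a point. It contributes one copy of $\Z$, in degree $r$ for $U$ and so in degree zero for $X$. Hence $\widetilde H_i(X;\Z)=0$ for $i<s-r$, and Lemma \ref{pi1} finishes the proof.
\end{proof}

\section{The first non-vanishing group}

In this section the coefficients are rational. We construct a non-zero class in every genus. We then close the remaining gap for the planar operad.

\subsection{A cycle and a cocycle}

\begin{theorem}\label{nonvanishing}
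Put $\ell=\max\{0,\lceil(n+1-g-s)/3\rceil\}$. If $n>g$ and $s+\ell\ge4$, then
\[
H_{2g+s+\ell-1}(Arc_g^s(n);\Q)\ne0.
\]
\end{theorem}

The hypotheses hold whenever $n\ge g+9$. The degree is $\nu$, unless $n-g-s$ is a non-negative multiple of three, and then it is $\nu+1$.

\begin{proof}
Put $c=s+\ell$, $b=2g+c$ and $k=r-g-2\ell$. The hypotheses give $2\le k\le c$. Divide the boundary labels into $\ell$ pairs and $g+k$ single labels, called \emph{decorations}. The pairs and the punctures are the $c$ \emph{cores}. Let $\lambda$ be the following collection of regions of genus zero, with $b$ branch points in all.
\begin{itemize}
\item There are $g$ \emph{handles}, each with two branch points and one decoration.
\item There are $c$ \emph{tails}, each with one branch point and one core. Of these, $k$ also have one decoration.
\end{itemize}
The group $(\Z/2)^g$ flips the handles. Fix a decorated tail, with core $x$ and decoration $i$.

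\emph{The cocycle.} Let $\phi$ be a flip-invariant cocycle of degree $b-2$ on $B_{(0,\emptyset,[b])}$. Its class lies in $H_c^{b-2}(M_{0,b})=H_{b-4}(M_{0,b})$. Define a cochain $\Phi$ on $W$ as follows. On a graph consisting of an invisible rational cluster surrounded by the regions $\lambda$, apply $\phi$ to that cluster and $\epsilon$ to the regions. On all other graphs $\Phi$ is zero.

By stability, no region of $\lambda$ can contain an invisible cluster. Since $\phi$ and $\epsilon$ are cocycles, the only terms of $\Psi=\Phi\circ d$ are those which split the central cluster off a visible one. So $\Psi$ is supported on graphs without invisible clusters, and it descends to a cocycle of degree $b-1$ on $K$. Each of its terms applies $\epsilon$ to all clusters but one, so it vanishes on $F^2$.

\emph{The cycle.} The graphs whose marked vertex has $(h,A)=(0,\{i\})$ form a subcomplex of $F^1/F^2$. On it, $\Psi$ factors through the quasi-isomorphic quotient $Z(\G_{g,n,s};P)$ of \eqref{piece}.

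Here $P^1(H)=H^{|H|-2}(\Conf_H(\C))$ is dual to the span of the products of two Lie words in the Gerstenhaber operad \cite{Co}. So it is spanned by products of two words, which together use each element of $H$ once, modulo shuffles in each word. Collisions merge adjacent letters, as in the bar differential.

Give the $j$th handle two auxiliary cores $u_j$ and $v_j$. Arrange all $b$ cores in two lists
\[
(u_1,\dots,u_g,\dots,a,x),\qquad(y,v_1,\dots,v_g),
\]
where $a$ and $y$ are cores of tails. Attach the decoration of the $j$th handle to the position of $u_j$. Attach each decoration of a tail, other than $i$, to the position of its core. Since $k\ge2$ and $c\ge4$, we can arrange that the first list begins with a decorated position, and that the second does too if $g>0$.

For a list $(x_1,\dots,x_t)$ whose positions have the possibly empty decorations $d_1,\dots,d_t$, form
\[
\sum_{\pi\in\mathbb S_t}\operatorname{sgn}(\pi)\,[d_1x_{\pi(1)}|\cdots|d_tx_{\pi(t)}].
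\]
Each letter stands for a branch point, together with a region containing the indicated labels. This sum is a cycle, because merging two adjacent letters is symmetric in their cores. Multiply the two cycles, and replace each pair $u_j,v_j$ by a tube joining their regions. The result is a cycle $z$ of degree $b-1$ in $Z(\G_{g,n,s};P^1)$.

By Proposition \ref{estimate}, $F^2$ starts in degree $\max\{2g+s,(n+5g+2s-2)/3\}$. So do the complexes $Z(\G_{g,n,s};P^w)$ with $w\ge2$, by Lemma \ref{local}(3) and Proposition \ref{regions}. This number exceeds $b-2$. Hence $z$ survives in the spectral sequence which filters $Z(\G_{g,n,s};P)$ by the number of branch points, and it then lifts to $H_{b-1}(F^1)$. Only terms with exactly $b$ branch points contribute to $\Psi$. So the value of $\Psi$ on the lift can be read off from $z$.

\emph{The pairing.} Let $\beta$ be the left-normed bracket of the first list with $a$ and $x$ omitted, and $\gamma$ that of the second list. The product $a\beta\gamma$ lies in $H_{b-4}(\Conf_{b-1}(\C))$. Map it to $M_{0,b}$ by placing $x$ at infinity, and let $\phi$ represent the sum of its flips.

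The cocycle $\Psi$ sees only the terms of $z$ whose regions are those of $\lambda$ with $i$ removed. On these it takes the residue along the divisor where $i$ and $x$ split off. Dually, the normal circle and the direction at $i$ add two circles to $\phi$: the point $x$ goes around the other points, and these rotate. So $\Psi$ is, up to sign, evaluation on the sum of the flips of
\[
\bigl\{x,\ \{a,\beta\}\gamma\pm\{a,\gamma\}\beta\pm\{\beta,\gamma\}a\bigr\}.
\]
The Leibniz rule expands this into six products of two Lie words.

In every term of $z$, the letters $a$ and $x$ lie in one word, of length at least three, and $y$ lies in the other. This leaves only the product $\{x,\{a,\beta\}\}\gamma$, and only the trivial flip.

Consider first the terms in which the decoration of the $j$th handle sits with $u_j$ for all $j$. In these, both words begin with the first entries of their lists. A left-normed bracket contains exactly one word beginning with its first entry, so these terms contribute $\pm1$. The other terms arise by permuting the $u_j$ and the $v_j$ simultaneously, which changes neither the sign nor the regions. The total is $\pm g!\ne0$.
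\end{proof}

\subsection{The planar operad}

For $g=s=0$ and $n\ge9$, Theorems \ref{vanishing} and \ref{nonvanishing} locate the first group unless $3\mid n$. In that case one more group vanishes.

\begin{proposition}\label{edge}
If $m\ge3$, then $H_m(\ARC_{cp}(3m+3);\Q)=0$.
\end{proposition}

\begin{proof}
Here $r=3m+4$. By Proposition \ref{estimate} we have $H_m(F^2)=0$, so it suffices to treat $F^1/F^2$. Filter this by the valence of the marked vertex. By Lemma \ref{model}, the first page is a sum over the partitions $\lambda$ of $[r]$ having at least one singleton. The singletons form the boundary set $A$ of the marked vertex, and the other blocks are its regions. The page splits into rows $w\ge1$, and its differential merges two blocks.

Filtering row $w$ by $a=|A|$ gives the complexes $Z(\G_{0,r-a,0};P^w)$. These start in degree $(r-a)/3+a+w-3$, which exceeds $m$ for $w\ge2$.

Row one projects to the groups $N(\lambda)=\HBM_{|\lambda|-2}(M_{0,\lambda})$. The kernel has one summand for each boundary point $i$, given by the circle of directions at $i$ times row zero. This summand computes the homology of $B^0\an{r-1}[1]$ for $(h,A)=(0,\{i\})$, which lies in degree one. It therefore remains to show that
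\[
H_mZ(\cR_{[r]}/\G;N)=0,\qquad\G=\G_{0,r,0}.
\]

The complex $N\an t$ is one row of the spectral sequence of the stratification of $\Mbar_{0,t}$. Its only homology is $H_2(\Mbar_{0,t})$, in degree two \cite{Ge2}. So the group in question is $\Tor_{m-2}(\cR_{[r]}/\G,H_2(\Mbar_{0,\bullet}))$, taken over the category of surjections.

The group $H^2(\Mbar_{0,t})$ is generated by the boundary divisors and the classes $\psi_i$. The relations say that $\psi_i+\psi_j$ is the sum of the divisors separating $i$ from $j$ \cite{Ke,PW}. Let $-\psi_i$ correspond to the splitting of $\{i\}$ from the other points. Dually, we get an exact sequence
\[
0\to H_2(\Mbar_{0,t})\to\Q\{\text{partitions of $[t]$ into two blocks}\}\to\Pi(t)\to0.
\]
Here $\Pi(t)$ is spanned by the two-element subsets of $[t]$, and a partition maps to the sum of the pairs which it separates. The sequence is natural for pull-back along surjections. Its middle term is a summand of a representable functor. As $m\ge3$, our group equals
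\[
\Tor_{m-1}(\cR_{[r]}/\G,\Pi)=\Tor_{m-2}(\G,\Pi).
\]

Let $R\subset\Q[v_1,\dots,v_r]$ be the ring of polynomials without linear term, with augmentation ideal $\bar R$. Then $\G(t)$ is the part of $\bar R^{\otimes t}$ which is linear in every variable. If $R$ is replaced by a multigraded polynomial ring, this module becomes a sum of representables, and its tensor product with $\Pi$ is the multilinear part of $\Sym^2\Omega^1$. Resolving $R$ by such rings, we find that our group is the multilinear part of $H_{m-2}(\Sym_R^2\mathbb L_R)$, where $\mathbb L_R$ is the cotangent complex. This vanishes by Proposition \ref{algebra}.
\end{proof}

Together with Theorems \ref{vanishing} and \ref{nonvanishing}, this gives:

\begin{theorem}\label{exact}
For $n\ge10$, the least $i$ with $\widetilde H_i(\ARC_{cp}(n);\Q)\ne0$ is $\lfloor n/3\rfloor$.
\end{theorem}

\begin{remark}
The formula fails for $n=9$. On $\Mbar_{0,10}$, let $D$ be the sum of the boundary divisors with an odd number of points on each side. The one-dimensional strata contracted in Kontsevich's compactification have block sizes $(2,2,2,4)$ or $(2,2,3,3)$. They generate the second homology of the fibres, which are simply connected, and $D$ has degree zero on them. So its class descends. On the strata with sizes $(1,1,1,7)$ and $(1,1,2,6)$, the divisor $D$ has degrees $-1$ and $2$, whereas $\sum\psi_i$ has degrees $3$ and $2$. Being symmetric, $D$ is thus not in the span of the $\psi_i$, and $H^2(\ARC_{cp}(9);\Q)\ne0$.
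\end{remark}

\section{Arc algebras}

We return to the operad structure. Coefficients are now integral, and arities are positive.

\subsection{The BV part of the planar operad}

The map $BV\to H_*(\ARC_{cp})$ of \cite[Section 2]{KLP} sends the product $\mu$ to the class of a point. It sends $\Delta$ to a generator of the first homology of the circle $\ARC_{cp}(1)$ of twists.

\begin{theorem}\label{BV}
The kernel of $BV\to H_*(\ARC_{cp};\Z)$ is the operadic ideal $I$ generated by $a\,\Delta(bc)$. In arities $1$, $2$, $3$ and $4$ the image is $\Z^2$, $\Z^8$, $\Z^8$ and $\Z\oplus\Z/3$ respectively. In every higher arity it is $\Z$, in degree zero.
\end{theorem}

\begin{proof}
The operation $a\,\Delta(bc)$ is represented by twisting once along the curve where two copies of $\mu$ are glued. All families in this loop cut the surface into polygons. So it is a loop of smooth curves, whose monodromy is the Dehn twist about the gluing curve. Such a loop is homotopic to the boundary of a disc in $Y$ which smooths the corresponding node. Hence $I$ lies in the kernel.

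Let $n\ge2$, and let $\mu_n$ be the $n$-fold product. Write $\Delta_0$ for composition with $\Delta$ at the output, and $\Delta_i$ for composition at input $i$. In $BV/I$, every monomial in which a $\Delta$ separates two products is zero. So $(BV/I)(n)$ is generated by $\mu_n$ over the exterior algebra on $\Delta_0,\dots,\Delta_n$.

The seven-term BV relation becomes $(\Delta_0+\Delta_1+\Delta_2+\Delta_3)\mu_3=0$. Composing it with products gives, for each partition of $\{0,\dots,n\}$ into four blocks, the relation
\begin{equation}\label{four}
\sum_{\{i\}\text{ a block}}\Delta_i\,\mu_n=0.
\end{equation}
Let $\Gamma_n$ be the quotient of $\Z^{n+1}$ by these sums. Then $(BV/I)(n)$ is a quotient of the exterior algebra $\Lambda\Gamma_n$. We have $\Gamma_2\cong\Gamma_3\cong\Z^3$. For $n=4$ the relations are all sums of three distinct generators, so $\Gamma_4=\Z/3$. For $n\ge5$ they include all sums of two and of three, so $\Gamma_n=0$.

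It remains to see that $\Lambda\Gamma_n\to H_*(X)$ is injective for $n\le4$. This map comes from the torus of directions. No component can be invisible here, so $X=Y$ is the torus bundle over $\Mbar_{0,n+1}$ with Chern classes $-\psi_i$. For $n=2$ it is $(S^1)^3$. For $n=3$ each $\psi_i$ has degree one, so it is $S^3\times(S^1)^3$. For $n=4$ the boundary curves generate $H_2(\Mbar_{0,5})$, and $\psi_i$ has degree one or zero on such a curve according as $\{i\}$ is a block or not. In each case $H_1(X)$ is presented by the relations \eqref{four}, and injectivity follows.
\end{proof}

\begin{corollary}
Every Arc$_{cp}$ algebra satisfies
\[
a\,\Delta(bc)=0,\qquad3\,\Delta(a)\,bcd=0,\qquad\Delta(a)\,bcde=0.
\]
A BV algebra with unit extends to an Arc$_{cp}$ algebra if and only if $\Delta=0$.
\end{corollary}

\begin{proof}
The identities were found above. Setting $a=c=1$ in the first gives $\Delta=0$. Conversely, a graded commutative algebra is an Arc$_{cp}$ algebra through the projection to $H_0$.
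\end{proof}

The loop homology of a closed oriented manifold has a unit \cite{CS}. Its operator $\Delta$ is non-zero already for the circle, so this BV structure does not extend.

\subsection{The direct limit}

\begin{theorem}\label{limit}
For $n\ge1$, the space $\ARC(n)$ is weakly contractible. Thus $H_*(\ARC;\Z)$ is the operad of commutative algebras, and $\Delta$ and the bracket vanish in every Arc algebra.
\end{theorem}

\begin{proof}
A sphere in the direct limit lies in some $Arc_g^s(n)$. By Proposition \ref{punctures}, it becomes null-homotopic once $s$ is large.
\end{proof}

\begin{remark}
This argument does not depend on which inclusions are used to form the limit. Later papers, such as \cite{Ka}, take the disjoint union over $g$ and $s$ instead. For that operad, Theorem \ref{vanishing} shows that in each positive degree only finitely many triples $(g,s,n)$ carry any rational homology.
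\end{remark}

\renewcommand{\thesection}{A}
\setcounter{subsection}{0}
\section*{Appendix: Polynomials without linear term}

Let $S=\Q[v_1,\dots,v_r]$, let $V$ be its linear part, and let $R=\Q\oplus S_{\ge2}$. We consider only the parts of complexes which have degree at most one in each variable. The \emph{weight} is the number of variables which occur.

The cotangent complex $\mathbb L_R$ is computed by the Harrison complex. This is the free $R$-module on words in monomials of degree $\ge2$, modulo shuffles, where a word of length $j$ has degree $j-1$. Up to a shift, it is a natural summand of the Hochschild complex \cite{Lod}. For an $R$-module $M$ put $Q(M)=M\otimes_R\Sym_R^2\mathbb L_R$.

Call a complex \emph{small} if its homology in each degree $j$ has weight at most $3j+2$. The filtration in the next proof is a form of the lexicographic shelling used for partitions with restricted block sizes \cite{BW}.

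\begin{applemma}\label{words}
The group $\Tor_j^R(\Q,\Q)$ has weight at most $3j$. A class of weight $3j$ is determined by its coefficients on the words all of whose letters are cubic. The homotopy fibre of $S\otimes_R^{\mathbb L}S\to S$ is small.
\end{applemma}

\begin{proof}
In a generator of the bar complex, write each monomial in increasing order and concatenate. Merging two letters either preserves the resulting sequence or makes it lexicographically smaller. Filter by this sequence. Each graded piece is a tensor product, over the maximal increasing runs, of bar complexes for the one-variable rings $R_1=\Q[t^2,t^3]\subset S_1=\Q[t]$.

Put $x=t^2$ and $y=t^3$. The modules $S_1$ and $\bar R_1=t^2S_1$ have periodic resolutions, given by the matrix factorization of $y^2-x^3$ with entries $y,x,x^2,y$. These give the following weights in degree $j\ge1$:
\[
\Tor_j(\Q,\Q):\ 3j-1,\,3j;\qquad\Tor_j(S_1,\Q):\ 3j,\,3j+1;\qquad\Tor_j(S_1,S_1):\ 3j+1,\,3j+2.
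\]
The last two lists also hold for $j=0$, apart from the summand $S_1$ of $\Tor_0(S_1,S_1)$. The group $\Tor_j(\Q,\Q)$ is one-dimensional in weight $3j$, and is detected there by the coefficient of $[y|\cdots|y]$. The three claims follow.
\end{proof}

\begin{appprop}\label{algebra}
For $m\ge3$, the group $H_{m-2}(Q(R))$ vanishes in weight $3m+4$.
\end{appprop}

\begin{proof}
\emph{Reduction to a lifting problem.} Tensoring with a non-negatively graded complex of free modules preserves smallness, provided that its generators in degree $j$ have weight at most $3j$. Let
\[
\mathcal C=C_*(R,S)\simeq S\otimes^{\mathbb L}_{S\otimes S}(S\otimes_R^{\mathbb L}S)
\]
be the Hochschild complex. By Lemma \ref{words} and the Koszul resolution, the fibre of $\mathcal C\to C_*(S,S)\simeq\Omega_S^*$ is small. A minimal free model of $\mathcal C$ has generators $\Tor^R(\Q,\Q)$. So the fibre of $\mathcal C\otimes_S\mathcal C\to\Omega_S^*\otimes_S\Omega_S^*$ is small too.

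This map has $Q(S)[2]\to\Sym^2\Omega_S^1[2]$ as a summand. Hence $H_{m-2}(Q(S))=0$ in weight $3m+4$. Now use the exact sequence
\[
0\to Q(R)\to Q(S)\to V\otimes Q(\Q)\to0.
\]
It suffices to show that $H_{m-1}(Q(S))\to H_{m-1}(Q(\Q))$ is onto in weight $3m+3$, since lifts may then be multiplied by the remaining variable.

Let $T$ be spanned by the products $w\cdot w'$ of two non-empty words in cubic monomials, of total length $m+1$, modulo shuffles and graded symmetry. By Lemma \ref{words}, the group $H_{m-1}(Q(\Q))$ in this weight injects into $T$. Fix the set of variables, and let $f$ be a functional on $T$ which kills the image of $H_{m-1}(Q(S))$. We show that $f=0$.

\emph{Some cycles.} Take variables $a_1,\dots,a_{j+1}$ and quadratic monomials $x_1,\dots,x_j$, where $j\ge0$. Place the $a_k$ in the $j+1$ gaps of $[x_1|\cdots|x_j]$. Let $\omega\in\mathcal C$ be the sum over all ways of multiplying each $a_k$ into its right neighbour, or with a minus sign into its left neighbour. At the two ends the neighbour is the coefficient in $S$. Each face cancels in pairs, so $\omega$ is a cycle.

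Define $\omega[x]$ and $\omega[x|x']$ in the same way, after appending these letters to the word, so that $x$ is the right neighbour of $a_{j+1}$. Then
\[
d\,\omega[x]=(-1)^{j+1}x\,\omega,\qquad d\,\omega[x|x']=(-1)^{j+1}\bigl(\omega[xx']-x'\,\omega[x]\bigr).
\]
Let $\omega'$ be a second chain of this kind, and let $x,x'$ be quadratic. With suitable signs, the chain
\[
\zeta(x,x')=\omega[x]\otimes\omega'[x']\pm\omega[x|x']\otimes\omega'\pm\omega\otimes\omega'[x'|x]
\]
has boundary $\pm\omega[xx']\otimes\omega'\pm\omega\otimes\omega'[xx']$. This depends only on the product $xx'$. So the chains $\zeta$ for two factorizations of $xx'$ differ by a cycle. The image of $\zeta(x,x')$ in $T$ is the single term
\[
[a_1x_1|\cdots|a_{j+1}x]\cdot[a_1'x_1'|\cdots|a'_{j'+1}x'].
\]
Therefore $f(w\cdot w')$ is unchanged when a variable in the last letter of $w$ is exchanged with one in the last letter of $w'$.

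\emph{Conclusion.} Modulo shuffles, a word is a combination of words ending in any prescribed one of its letters, with coefficients which depend only on positions. So $f$ is unchanged by every exchange of a variable in $w$ with a variable in $w'$. These exchanges generate all permutations. Thus $f(w\cdot w')$ depends only on the lengths of $w$ and $w'$.

A constant functional on words of length $t\ge3$ which kills shuffles is zero. Indeed, the signed number of $(1,t-1)$-shuffles is $1$ for odd $t$, and that of $(2,t-2)$-shuffles is $t/2$ for even $t$. As $m+1\ge4$, only the lengths $(2,2)$ remain. Words of length two have odd degree, so $f(w\cdot w')=-f(w'\cdot w)$, and $f$ vanishes there as well.
\end{proof}

\end{document}
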